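\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\AC}{{AC}}
\newcommand{\BV}{{BV}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\norminf}[1]{\left\lVert#1\right\rVert_\infty}
\newcommand{\normbv}[1]{\left\lVert#1\right\rVert_{\BV(\sigma)}}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cvar}{cvar}
\DeclareMathOperator{\vf}{vf}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Localizing an $\AC(\sigma)$ functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B40}
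\keywords{Two-dimensional variation, absolutely continuous functions,
functional calculus, $\AC(\sigma)$ operators, decomposable operators.}

\begin{document}

\begin{abstract}
Ashton and Doust showed that an $\AC(\sigma)$ operator has an
$\AC(\overline{U})$ functional calculus for every bounded open
neighbourhood $U$ of its spectrum. Their proof depends on a series of
patching and extension theorems for absolutely continuous functions in
the plane. This paper gives a short proof, starting from the
definitions, in which no function has to be extended. It consists of
two applications of one inequality for the variation norm of a
product. The support of the calculus and the decomposability of
$\AC(\sigma)$ operators are also obtained without extension theorems.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The well-bounded operators of Smart and Ringrose \cite{Sm,Ri} are the
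Banach space operators for which one can form absolutely continuous
functions of a real variable. In order to allow complex spectrum,
Ashton and Doust \cite{AD1} attached to each nonempty compact set
$\sigma \subseteq \mC$ an algebra $\AC(\sigma)$ of absolutely continuous
functions, and in \cite{AD2} they studied the operators having a
functional calculus for this algebra. The set $\sigma$ may be far
larger than the spectrum of such an operator $T$. The main theorem of
\cite{AD2} (Theorem~6.3, in the numbering of the arXiv version, which we
follow) says that the excess can almost all be discarded: $\sigma$ may
be replaced by the closure of any bounded open neighbourhood of
$\sigma(T)$.

The argument in \cite{AD2} surrounds $\sigma(T)$ by a union $V$ of
squares and shows that every function in $\AC(V)$ extends to a large
square. For this one extends functions from some edges of a square to
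its whole boundary, by way of the circle, then from the boundary to the
interior, and finally patches the squares together using piecewise
planar approximations. One must also know that the calculus is
supported on $\sigma(T)$. This is derived from the theory of
Colojoar\u{a} and Foia\c{s} \cite{CF}, whose hypotheses are checked by a
second extension argument. Doust and Stoneham \cite{DS} have since
developed the extension method for sets built from polygons and convex
curves, in order to reach $\sigma(T)$ itself when it has this form.

Our starting point is that a calculus is determined by its values on
polynomials, and these are already defined on the whole plane. All that
is required, therefore, is a norm estimate. We obtain it from the
inequality
\[
  \normbv{fg} \le \norm{f}_{\BV(K)} \normbv{g},
\]
which holds for every compact set $K \subseteq \sigma$ outside which $g$
vanishes. Applied to small discs, it produces a cut-off function which
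the calculus sends to the identity operator. Applied to that cut-off
function, it gives the theorem.

The closest earlier work is the Patching Lemma of Doust, Leinert and
Stoneham. In its proof \cite[Lemma~4.2]{DLS} they extend by zero a
function supported inside a rectangle, using a cut-off function and
comparing a list of points with the sublist lying in the rectangle.
Sublists are used similarly in \cite[Theorem~3.1]{AD2}. We use the same
device. What we add is the observation that, for a product, it gives
the inequality above with no condition on the shape of $K$, and that
this inequality can replace both the extension theorems and the appeal
to \cite{CF}. The use of smooth cut-off functions to localize an
operator is classical, and goes back to Foia\c{s}'s work on generalized
scalar operators \cite{Fo}.

Section~\ref{defs} contains the definitions and two known elementary
lemmas, with proofs. The product inequality is proved in
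Section~\ref{product} and the main theorem in Section~\ref{shrink}.
Apart from Weierstrass approximation, the proof quotes no outside
result. In Section~\ref{properties}, which is not needed for the
theorem, we recover the other results of \cite{AD2} that were
established there by extending functions.

Throughout, $X$ is a nonzero complex Banach space, $B(X)$ is the algebra
of bounded operators on $X$, and $\sigma \subseteq \mC$ is nonempty and
compact. The function $z \mapsto z$ is denoted by $\lam$. A polynomial
is a complex polynomial in $z$ and $\overline{z}$, and a smooth function
is an element of $C^\infty(\mR^2)$. We use the same symbol for a
function and its restrictions.

\section{Variation and absolute continuity}\label{defs}

We use the definition of variation in terms of finite lists, which is
equivalent to the original one in terms of curves (see
\cite[Section~2]{AD2} and \cite[Section~2]{DLS}).

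Let $S = [z_0,\dots,z_n]$ be a list of points, not necessarily distinct,
and let $\ell$ be a line. An index $j$ is a \emph{crossing} of $S$ on
$\ell$ if either
\begin{enumerate}
  \item $j = 0$ and $z_0 \in \ell$, or
  \item $j \ge 1$, $z_{j-1} \notin \ell$, and the closed segment from
        $z_{j-1}$ to $z_j$ meets $\ell$.
\end{enumerate}
The crossings thus count the times that the polygonal path through $S$
enters $\ell$. The \emph{variation factor} $\vf(S) \ge 1$ is the
greatest number of crossings of $S$ on any one line. For
$f : \sigma \to \mC$ put
\[
  \cvar(f,S) = \sum_{j=1}^n \abs{f(z_j) - f(z_{j-1})},
  \qquad
  \var(f,\sigma) = \sup_S \frac{\cvar(f,S)}{\vf(S)},
\]
where $S$ runs through the lists of points of $\sigma$. The Banach
algebra $\BV(\sigma)$ consists of the functions for which
\[
  \normbv{f} = \norminf{f} + \var(f,\sigma)
\]
is finite, and $\AC(\sigma)$ is the closure of the polynomials in
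$\BV(\sigma)$. Restriction to a smaller compact set plainly does not
increase the norm.

The next two lemmas can be found in \cite{AD1,DLS}.

\begin{lem}\label{sublist}
If $S'$ is a nonempty list obtained by deleting entries from $S$, then
$\vf(S') \le \vf(S)$.
\end{lem}

\begin{proof}
Fix a line $\ell$. If the first entry $z_k$ of $S'$ lies on $\ell$, then
the least $j \in [0,k]$ with $z_j \in \ell$ is a crossing of $S$. Any
other crossing of $S'$ comes from neighbouring entries $z_i, z_k$ of
$S'$, with $i<k$, such that $z_i$ lies in an open half-plane $H$ bounded
by $\ell$ and $z_k \notin H$. The least $j \in (i,k]$ with
$z_j \notin H$ is then a crossing of $S$. These ranges of indices are
disjoint, so $S$ has at least as many crossings on $\ell$ as $S'$.
\end{proof}

\begin{lem}\label{smooth}
Suppose that $\sigma$ lies in a closed square $Q$ of side $a$, with
sides parallel to the axes.
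\begin{enumerate}
  \item If $f : \sigma \to \mC$ has Lipschitz constant $L$, then
        $\var(f,\sigma) \le 2aL$.
  \item Every smooth function belongs to $\AC(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S = [x_j + i y_j]_{j=0}^n$ be a list in $\sigma$. If $t$ lies
strictly between $x_{j-1}$ and $x_j$, then $j$ is a crossing of $S$ on
the line $\Real z = t$. For each $t$ there are therefore at most
$\vf(S)$ such $j$, and there are none for $t$ outside an interval of
length $a$. Integrating over $t$ gives
$\sum_j \abs{x_j - x_{j-1}} \le a \vf(S)$. The same bound holds for the
$y_j$, and so $\cvar(f,S) \le 2aL \vf(S)$.

(2) Given a smooth $f$, Weierstrass approximation provides polynomials
$p_k$ such that $f - p_k$ and its first partial derivatives tend to $0$
uniformly on $Q$. Since $Q$ is convex, the Lipschitz constants of
$f-p_k$ on $Q$ tend to $0$, and $\normbv{f - p_k} \to 0$ by (1).
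\end{proof}

\section{A product inequality}\label{product}

When $K = \sigma$, the following is the usual submultiplicativity of the
variation norm.

\begin{prop}\label{key}
Let $K \subseteq \sigma$ be nonempty and compact. If
$f,g \in \BV(\sigma)$ and $g = 0$ on $\sigma \setminus K$, then
\[
  \normbv{fg} \le \norm{f}_{\BV(K)} \normbv{g}.
\]
\end{prop}

\begin{proof}
Let $M = \sup_K \abs{f}$, so that $\abs{fg} \le M\abs{g}$ on $\sigma$.
If $z, w \in K$, then
\[
  \abs{(fg)(z) - (fg)(w)}
    \le M \abs{g(z) - g(w)} + \norminf{g} \abs{f(z) - f(w)}.
\]
If instead $z,w \in \sigma$ and one of them, say $w$, is outside $K$,
then $g(w) = 0$ and the last term is not needed:
\[
  \abs{(fg)(z) - (fg)(w)} = \abs{(fg)(z)} \le M\abs{g(z)}
     = M \abs{g(z) - g(w)}.
\]
Let $S$ be a list in $\sigma$, and let $S'$ be the sublist of its
entries in $K$. We may assume that $S'$ is nonempty, for otherwise
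$\cvar(fg,S) = 0$. Neighbours in $S$ which both lie in $K$ remain
neighbours in $S'$. Summing the two estimates along $S$ and using
Lemma~\ref{sublist}, we get
\begin{align*}
  \cvar(fg,S) &\le M \cvar(g,S) + \norminf{g} \cvar(f,S') \\
     &\le \bigl( M \var(g,\sigma) + \norminf{g} \var(f,K) \bigr) \vf(S).
\end{align*}
Hence
\[
  \normbv{fg}
    \le M \norminf{g} + M \var(g,\sigma) + \norminf{g} \var(f,K),
\]
and this is at most $\bigl(M + \var(f,K)\bigr) \normbv{g}$.
\end{proof}

Note that each step of $S$ into or out of $K$ is charged to the
variation of $g$. There is no need to count these steps, which is why
the geometry of $K$ plays no part.

\section{Shrinking the domain of the functional calculus}\label{shrink}

\begin{defn}[\cite{AD2}]
An \emph{$\AC(\sigma)$ functional calculus} for $T \in B(X)$ is a
bounded unital algebra homomorphism $\psi : \AC(\sigma) \to B(X)$ with
$\psi(\lam) = T$. If one exists, $T$ is called an \emph{$\AC(\sigma)$
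operator}.
\end{defn}

We first construct the cut-off function.

\begin{lem}\label{cutoff}
Let $\psi$ be an $\AC(\sigma)$ functional calculus for $T$, and let
$F \subseteq \sigma$ be a compact set disjoint from $\sigma(T)$. Then
there exists $\chi \in \AC(\sigma)$ with $\chi = 0$ on $F$ and
$\psi(\chi) = I$.
\end{lem}

\begin{proof}
Fix $w \in F$, put $R = (T - wI)^{-1}$, and choose $r > 0$ with
$5r\norm{R} < 1$. Let $D$ be the closed disc with centre $w$ and radius
$r$, and let $g_w$ be a smooth function which equals $1$ near $w$ and
vanishes outside $D$. By Lemma~\ref{smooth}, $g_w \in \AC(\sigma)$ and
\[
  \norm{\lam - w}_{\BV(\sigma \cap D)} \le r + 4r = 5r.
\]
Each of the functions $(\lam - w)^k g_w$ vanishes outside $D$, so $n$
applications of Proposition~\ref{key}, with $K = \sigma \cap D$ and
$f = \lam - w$, give
$\normbv{(\lam - w)^n g_w} \le (5r)^n \normbv{g_w}$. Therefore
\[
  \norm{\psi(g_w)}
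    = \norm{R^n \psi\bigl( (\lam - w)^n g_w \bigr)}
    \le \bigl( 5r \norm{R} \bigr)^n \norm{\psi} \normbv{g_w}
\]
for every $n$, and so $\psi(g_w) = 0$.

By compactness, $F$ is covered by finitely many of the sets
$\{g_w = 1\}$, say those for $w_1,\dots,w_m$. Take
$\chi = \prod_{k=1}^m (1 - g_{w_k})$, or $\chi = 1$ if $F$ is empty.
\end{proof}

The final assertion of the next theorem is \cite[Theorem~6.3]{AD2}.
(The boundedness of $U$ is implicit there, since $\overline{U}$ has to
be compact.)

\begin{thm}\label{main}
Let $T \in B(X)$ be an $\AC(\sigma)$ operator and let $U$ be an open set
containing $\sigma(T)$. Then $T$ is an $\AC(\tau)$ operator for every
compact set $\tau \supseteq \sigma \cap U$. In particular, if $U$ is
bounded, then $T$ is an $\AC(\overline{U})$ operator.
\end{thm}

\begin{proof}
Let $\psi$ be an $\AC(\sigma)$ functional calculus for $T$, and let
$\chi$ be given by Lemma~\ref{cutoff} with $F = \sigma \setminus U$.
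Then $\chi$ vanishes outside $K = \sigma \cap \tau$, and $K$ is nonempty
because $\psi(\chi) \ne 0$. For every polynomial $p$,
Proposition~\ref{key} gives
\[
  \norm{\psi(p)} = \norm{\psi(p\chi)}
    \le \norm{\psi} \normbv{\chi} \norm{p}_{\BV(K)}
    \le \norm{\psi} \normbv{\chi} \norm{p}_{\BV(\tau)}.
\]
Thus $p|\tau \mapsto \psi(p|\sigma)$ is well defined and bounded. It is
a unital homomorphism on a dense subalgebra of $\AC(\tau)$, and it sends
$\lam$ to $T$. Its continuous extension to $\AC(\tau)$ is the required
functional calculus.
\end{proof}

The bound obtained depends on $U$ through $\chi$. We make no claim about
the question, raised in \cite{AD2}, of whether one can always take
$\tau = \sigma(T)$.

\section{Spectral properties}\label{properties}

We finish by recovering Proposition~5.3 and Corollary~6.4 of
\cite{AD2}, together with the description of the support given in
Section~6 of that paper. The arguments are the familiar ones for
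generalized scalar operators (compare \cite{Fo,CF,LN}).

The \emph{support} of a functional calculus $\psi$ is the smallest
closed set $E \subseteq \mC$ such that $\psi(f) = 0$ whenever
$\supp f \cap E = \emptyset$. An operator $T$ is \emph{decomposable} if,
for every open cover $\{U_1,U_2\}$ of $\mC$, there are closed
$T$-invariant subspaces $X_1, X_2$ with $X = X_1 + X_2$ and
$\sigma(T|X_j) \subseteq U_j$ for $j=1,2$. This is the definition in
\cite{LN}; Albrecht \cite{Al} showed that it is equivalent to the one in
\cite{CF}.

\begin{prop}\label{decomposable}
Let $\psi$ be an $\AC(\sigma)$ functional calculus for $T$. Then
\begin{enumerate}
  \item the support of $\psi$ is $\sigma(T)$, and
        $\sigma(T) \subseteq \sigma$;
  \item $T$ is decomposable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $f \in \AC(\sigma)$ and $\supp f \cap \sigma(T) = \emptyset$,
then Lemma~\ref{cutoff} with $F = \supp f$ gives
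$\psi(f) = \psi(f\chi) = 0$. Conversely, let $E$ be a closed set such
that $\psi(f) = 0$ whenever $\supp f \cap E = \emptyset$, and let
$w \notin E$. Choose a smooth function $u$ with $(\lam - w)u = 1$ on a
neighbourhood of $E$. Then $\psi\bigl(1 - (\lam - w)u\bigr) = 0$, so
$\psi(u)$ is an inverse for $T - wI$. Hence $\sigma(T) \subseteq E$.
This applies in particular to $E = \sigma$.

(2) Choose smooth functions $h_j$, compactly supported in $U_j$, with
$h_1 + h_2 = 1$ on $\sigma$. Let $X_j$ be the closure of the range of
$\psi(h_j)$. Then $X = X_1 + X_2$, and each $X_j$ is invariant under
every operator $\psi(f)$. Given $w \notin U_j$, choose a smooth function
$u$ with $(\lam - w) u h_j = h_j$. Then $\psi(u)|X_j$ is an inverse for
$(T - wI)|X_j$, and so $\sigma(T|X_j) \subseteq U_j$.
\end{proof}

\begin{cor}
The spectrum of an $\AC(\sigma)$ operator $T$ is the intersection of all
the compact sets $\tau$ for which $T$ is an $\AC(\tau)$ operator.
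\end{cor}

\begin{proof}
Every such $\tau$ contains $\sigma(T)$, by
Proposition~\ref{decomposable}. By Theorem~\ref{main}, these sets
include $\{z : \operatorname{dist}(z,\sigma(T)) \le \epsilon\}$ for
every $\epsilon > 0$.
\end{proof}

\end{document}
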